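\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\dlog}{d\!\log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Augmentation Varieties Classify Plane Curve Singularities}
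\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the augmentation variety of the Legendrian link of an isolated plane curve singularity, regarded only as an affine variety, determines the topological type of the singularity. This confirms a prediction of R.~Casals. Unless the curve has exactly two branches, we show that the homotopy type of the variety already suffices. The proof reads the ruling polynomials of sublinks from cup products in twisted cohomology, and then compares these polynomials by a state sum over the tree of Puiseux expansions.
\end{abstract}

\maketitle

\section{Introduction}

An isolated plane curve singularity $f$ has a Legendrian link $\La_f\subseteq(\mathbb S^3,\xi_{\rm st})$, introduced by R.~Casals in \cite{Cas22}, and this link has an augmentation variety $X(f)$. It is a smooth affine variety which serves as a moduli space for the exact Lagrangian fillings of $\La_f$, and its coordinate ring is a cluster algebra \cite{CGGLSS,GSW,SW}. We ask how much of the singularity can be recovered from $X(f)$ after the link, the cluster structure and the symplectic form have all been forgotten.

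\subsection{Main Results}

In \cite[Section 3]{Cas22}, Casals predicts that the affine algebraic type of the augmentation stack recovers the topological type of $f$. He bases this on the conjecture of Fomin--Pylyavskyy--Shustin--Thurston \cite[Conjecture 5.5]{FPST}. We prove the prediction without using that conjecture, for the variety as well as for the stack.

\begin{thm}\label{thm:main}
For two isolated plane curve singularities $f$ and $g$, the following are equivalent:
\begin{itemize}
\item[(i)] $f$ and $g$ have the same complex topological type;
\item[(ii)] the augmentation stacks of $\La_f$ and $\La_g$ are isomorphic;
\item[(iii)] $X(f)$ and $X(g)$ are isomorphic as affine varieties.\hfill$\Box$
\end{itemize}
\end{thm}

The variety is taken with one base point on each component of the link; Definition \ref{def:aug} describes it by equations. The content of the theorem is (iii)$\Rightarrow$(i). In most cases it follows from a purely topological statement:

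\begin{thm}\label{thm:homotopy}
Suppose that $X(f)$ and $X(g)$ are homotopy equivalent. Then there is a bijection between the branches of $f$ and those of $g$ which preserves intersection multiplicities. If the number of branches is not two, then $f$ and $g$ have the same complex topological type.

For irreducible $f$ and $g$, an isomorphism of graded rings $H^*(X(f);\C)\cong H^*(X(g);\C)$ suffices for this conclusion.\hfill$\Box$
\end{thm}

We do not know whether two branches are a true exception in Theorem \ref{thm:homotopy}. In that case we prove Theorem \ref{thm:main} by using the algebraic structure of $X(f)$ once, to locate a subvariety.

The closest earlier result is \cite{Cas26}. It shows that the mutation class of the quiver of a malleable divide determines the integral monodromy module, and hence the topological type if the singularity is irreducible. That argument starts from the quiver, which we are not given. Moreover, for reducible curves even the integral Seifert form does not determine the topological type \cite{DM}, so finer invariants are required.

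Our argument has two halves. The first shows that ruling polynomials are homotopy invariants of $X(f)$. For a knot, this follows from the curious Lefschetz property, discovered by T.~Hausel and F.~Rodriguez-Villegas \cite{HRV} and established for varieties like ours by A.~Mellit \cite{Mel} and by T.~Lam and D.~Speyer \cite{LS}. The idea of recovering a filtration from a Lefschetz operator also appears in \cite{MY}. For links we twist the cohomology by rank one local systems, and find that they see the sublinks. The second half compares ruling polynomials of algebraic links. It uses a cabling formula in the style of Rosso--Jones \cite{RJ} and Maulik \cite{Mau}, from which we extract the first term where two such polynomials differ.

Section \ref{sec:aug} collects the geometry of $X(f)$. Its results are essentially known, and we include proofs in the form we need. Sections \ref{sec:homotopy} and \ref{sec:series} contain the two halves above, Section \ref{sec:proofs} proves the theorems, and Section \ref{sec:comp} has examples and questions.

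\section{The Augmentation Variety of an Isolated Singularity}\label{sec:aug}

\subsection{The Braid and the Variety}

Let $f\in\C\{x,y\}$ define a reduced curve germ $C=C_1\cup\dots\cup C_r$ of multiplicity $m$, and assume that $x=0$ is not tangent to $C$. The topological type of $C$ is equivalent to the data of the characteristic exponents of the branches $C_i$ and the intersection multiplicities $C_i\cdot C_j$ \cite[Chapter 8]{BK}.

As $x$ runs around a small circle, the $m$ roots $y$ of $f$ trace a braid, whose conjugacy class depends only on the topological type. Ordering the values $y/x$ by real part gives a representative
\[
\beta=\sigma_{a_1}\cdots\sigma_{a_\ell}
\]
which is positive and divisible by the full twist. Its rainbow closure is $\La_f$. The cycles of its permutation $\pi=s_{a_1}\cdots s_{a_\ell}$ correspond to the branches, and $\ell-m+r=2\delta$, where $\delta=\delta(C)$ is the delta invariant. Deleting strands gives such a braid for every union of branches.

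Let $U_-,U,\T\subseteq\GL_m(\C)$ be the lower unitriangular, upper unitriangular and diagonal subgroups. Let $B_a(z)$ be the identity matrix with the block $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in rows and columns $a,a+1$. For $z\in\C^\ell$ set $g_j=B_{a_1}(z_1)\cdots B_{a_j}(z_j)$, and consider the open subset
\[
Y=\{z\in\C^\ell:\ g_\ell\in U_-\T U\}\subseteq \C^\ell .
\]
Write $h=(h_1,\dots,h_m):Y\to\T$ for the diagonal factor of $g_\ell$. Mark one strand in each cycle of $\pi$.

\begin{definition}\label{def:aug}
The \emph{augmentation variety} of $f$ is
\[
X(f)=X=\{z\in Y:\ h_a=1\text{ for every unmarked strand }a\}.
\]
\end{definition}

Up to conventions, this is the variety of \cite[Section 3]{Cas22}; see \cite{CGGS,GSW,Kal} for the comparison with the Legendrian DGA. Braid relations change it by an isomorphism. It is a Legendrian invariant \cite{NRSSZ}, and so depends only on the topological type of $f$ \cite[Section 2]{Cas22}. The arguments below apply to any choice of $\beta$ as above.

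The identity $d\,B_a(z)=B_a(zd_a/d_{a+1})\,d^{s_a}$, for $d\in\T$, defines an action of $\T$ on $Y$ under which $h$ is multiplied by $d/d^\pi$. Thus the unmarked $h_a$ can be rescaled freely, and
\begin{equation}\label{eq:product}
Y\cong X\times(\C^*)^{m-r}.
\end{equation}
Hence $X$ is smooth, affine and irreducible of dimension $2\delta$, with trivial Picard group. The subtorus $\T^\pi\cong(\C^*)^r$ acts on $X$, and the \emph{augmentation stack} is $[X/\T^\pi]$. Let $\theta_i$ be the product of the $h_a$ over the strands of $C_i$. The units $\theta_i$ are $\T$-invariant and $\theta_1\cdots\theta_r=1$.

\subsection{Rulings and the Symplectic Form}

Given $J\subseteq\{1,\dots,\ell\}$, define permutations by $w_0=1$, $w_j=w_{j-1}$ for $j\in J$, and $w_j=w_{j-1}s_{a_j}$ otherwise. We call $J$ a \emph{ruling}, and its elements \emph{switches}, if $w_\ell=1$ and $w_{j-1}(a_j)<w_{j-1}(a_j+1)$ for all $j\in J$. To a switch we attach the root
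\[
\gamma_j=e_{w_{j-1}(a_j)}-e_{w_{j-1}(a_j+1)}\in\Z^m .
\]
By induction on $\ell$, $\pi$ is the ordered product of the reflections in the $\gamma_j$. Set
\[
2p(J)=\ell-|J|,\qquad 2k(J)=|J|-m+r,\qquad\text{so that } p(J)+k(J)=\delta .
\]
The strata in the next lemma are those of Deodhar \cite{Deo} and Henry--Rutherford \cite{HR}, and the form is that of Mellit \cite{Mel}.

\begin{lemma}\label{lem:strata}
By repeatedly splitting a locally closed set into an open and a closed part, $Y$ decomposes into $\T$-invariant strata $Y_J\cong\C^{p(J)}\times(\C^*)^J$ indexed by the rulings. There is a closed regular $2$-form $\Omega$ on $Y$ such that, in the coordinates $\zeta_j$ of $(\C^*)^J$,
\[
h|_{Y_J}=\epsilon_J\prod_{j\in J}\zeta_j^{\gamma_j},\qquad
\Omega|_{Y_J}=\sum_{j<k}(\gamma_j,\gamma_k)\,\dlog\zeta_j\wedge\dlog\zeta_k ,
\]
where $\epsilon_J$ is a constant matrix of signs.
\end{lemma}

\begin{proof}
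Let $x_a(z)$ and $y_a(z)$ be the elementary upper and lower unitriangular matrices in rows $a,a+1$. Let $\alpha_a(\zeta)$ be $\operatorname{diag}(\zeta,\zeta^{-1})$ in those rows, and let $\dot s_a=B_a(0)$.

Suppose that $g_{j-1}=vMu$, with $v\in U_-$, $u\in U$ and $M$ a monomial matrix with permutation $w$. Put $a=a_j$. Then $uB_a(z_j)=B_a(\zeta_j)u'$, where $\zeta_j=z_j+u_{a,a+1}$ and $u'\in U$ has $u'_{a,a+1}=0$. There are three cases.
\begin{itemize}
\item[(a)] $w(a)>w(a+1)$. Then $B_a(\zeta_j)=x_a(\zeta_j)\dot s_a$ and $Mx_aM^{-1}\subseteq U_-$. The new monomial factor is $M\dot s_a$ for every $\zeta_j\in\C$.
\item[(b)] $w(a)<w(a+1)$ and $\zeta_j=0$. The new monomial factor is $M\dot s_a$.
\item[(c)] $w(a)<w(a+1)$ and $\zeta_j\ne0$. Then $B_a(\zeta_j)=y_a(\zeta_j^{-1})\alpha_a(\zeta_j)x_a(-\zeta_j^{-1})$ and $My_aM^{-1}\subseteq U_-$. The new monomial factor is $M\alpha_a(\zeta_j)=\zeta_j^{\gamma_j}M$.
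\end{itemize}
Let $Y_J$ be the locus where (c) occurs exactly for $j\in J$. Since $w_\ell=1$, cases (a) and (b) each occur $p(J)$ times. This gives the strata and the formula for $h$.

For maps $F,G$ to $\GL_m$ set $(F|G)=\tr(F^{-1}dF\wedge dG\,G^{-1})$, and set $(F_1|\cdots|F_n)=\sum_i(F_1\cdots F_{i-1}|F_i)$. A direct computation shows that merging two adjacent factors $F_i,F_{i+1}$ changes this expression by $-(F_i|F_{i+1})$. With $g_\ell=vhu$, define
\[
\Omega=(B_{a_1}(z_1)|\cdots|B_{a_\ell}(z_\ell))-(v|h|u).
\]
Follow the refactorizations above on $Y_J$. The form $(F|G)$ vanishes if $F$ and $G$ both lie in $U$ or both lie in $U_-$. It also vanishes if one of them is monomial and the other lies in $U$ or $U_-$, and if both are functions of $\zeta_j$ alone. Finally, $(u|B_a(z_j))=0$, $(M|B_a(\zeta_j))=0$, and $(B_a(\zeta_j)|u')=0$ because $u'_{a,a+1}=0$. The only remaining terms are the $(M|\alpha_a(\zeta_j))$ from case (c), and their sum is the stated formula. The form $\Omega$ is closed because it is closed on the open stratum.
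\end{proof}

\begin{lemma}\label{lem:nondeg}
The stratum $X_J=X\cap Y_J$ is isomorphic to $\C^{p(J)}\times(\C^*)^{2k(J)}$, and $\Omega|_{X_J}$ is the pull-back of an invariant symplectic form on the torus factor.
\end{lemma}

\begin{proof}
Each component of the graph on $\{1,\dots,m\}$ with edges $\gamma_j$ is $\pi$-invariant, so it contains a marked vertex. Hence the equations of $X$ cut out a translate of a connected subtorus of codimension $m-r$ in $(\C^*)^J$.

Let $\Gamma$ be the matrix with columns $\gamma_j$, and let $S$ be the upper unitriangular matrix with entries $(\gamma_j,\gamma_k)$ for $j<k$. Then $\Omega$ has matrix $S-S^T$, and $S+S^T=\Gamma^T\Gamma$. Expanding the product of reflections gives $\pi=1-\Gamma S^{-1}\Gamma^T$.

A vector $\xi$ is tangent to the subtorus if $\Gamma\xi$ is supported on the marked strands. It lies in the kernel of the restricted form if also $(S-S^T)\xi=\Gamma^T\eta$, with $\eta$ supported on the unmarked strands. In that case $2S\xi=\Gamma^T(\eta+\Gamma\xi)$, and so
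\[
2\Gamma\xi=(1-\pi)(\eta+\Gamma\xi).
\]
The right side sums to zero on each cycle of $\pi$, whereas the left side has at most one non-zero entry in each cycle. Thus $\Gamma\xi=0$ and $\eta$ is $\pi$-invariant. As $\eta$ vanishes on the marked strands, $\eta=0$, and hence $\xi=0$.
\end{proof}

\subsection{Cohomology in Low Degrees}

Part (c) below is a special case of a computation in \cite{LS}. It is used only for curves with two branches.

\begin{lemma}\label{lem:low}
\begin{itemize}
\item[(a)] $H^1(X;\Z)=\Z^r/(1,\dots,1)$, generated by the classes of the $\theta_i$.
\item[(b)] $H^2(X;\C)$ has pure Hodge type $(2,2)$.
\item[(c)] If $r=1$ and $m\geq2$, then $H^2(X;\C)=\C[\Omega]$ and $[\Omega]^\delta\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The open stratum $Y^\circ\cong(\C^*)^\ell$ has all crossings switched. Write $j^+$ for the next occurrence of the letter $a_j$ after $j$, if there is one. The strata of codimension one are the strata $D_j$ whose only non-switches are $j$ and $j^+$. There are $\ell-(m-1)$ of them.

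Since the Picard group is trivial, the Gysin sequence shows that $H^1(Y;\Z)$ is a sublattice of rank $m-1$ in $H^1(Y^\circ;\Z)$, and that $H^2(Y)\to H^2(Y^\circ)$ is injective. On $Y^\circ$ we have $h_1\cdots h_a=\prod_{a_j=a}\zeta_j$, so the $h_a$ span a saturated sublattice of rank $m-1$. With \eqref{eq:product}, this proves (a) and (b).

For (c), choose a word for $\beta$ beginning with $(\sigma_1\cdots\sigma_{m-1})^m$. Let $A_j$ be the leading principal minor of $g_j$ of size $a_j$. The $A_j$ form a basis of characters of $Y^\circ$. On $D_j$ the function $A_j$ vanishes, the other $A_k$ are units, and those with $k\ne j^+$ form a basis of $H^1(D_j)$.

Write a class $c\in H^2(Y;\C)$ as $\sum_{k<l}c_{kl}\dlog A_k\wedge\dlog A_l$, with $(c_{kl})$ skew-symmetric. Its residue along $D_j$ vanishes, which confines the row $(c_{jl})_l$ to a line independent of $c$. By Lemma \ref{lem:strata}, the entry $\Omega_{jk}$ is $\pm2$ if $k=j^+$, and also if $j<k<j^+<k^+$ with $a_k=a_j+1$. Hence, whenever $j^+$ exists, $c_{jl}=\kappa_j\Omega_{jl}$ for some scalar $\kappa_j$. Skew-symmetry gives $\kappa_j=\kappa_k$ when $\Omega_{jk}\ne0$, so by our choice of word all the $\kappa_j$ are equal to one number $\kappa$.

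Thus $c-\kappa[\Omega]$ involves only the $A_j$ for which $j^+$ does not exist. These are products of the $h_a$, which are constant on $X$ when $r=1$. By \eqref{eq:product}, $H^2(X;\C)=\C[\Omega]$. Finally, $[\Omega]^\delta$ is non-zero on the open stratum of $X$ by Lemma \ref{lem:nondeg}.
\end{proof}

\section{Ruling Polynomials are Homotopy Invariants}\label{sec:homotopy}

The \emph{ruling polynomial} of $C$, and the power series which encodes it, are
\begin{align*}
R_C(q)&=\sum_J(q-2+q^{-1})^{k(J)},\\
Z_C(q)&=\frac{q^\delta R_C(q)}{(1-q)^r}=\frac1{(1-q)^m}\sum_Jq^{p(J)}(1-q)^{|J|}.
\end{align*}
The top term of $R_C$ is $q^\delta$, so $R_C$ and $r$ determine $Z_C$, and $Z_C(0)=1$.

An element $\la\in H^1(X;\Z)\otimes\Q/\Z$ defines a rank one local system $\SL_\la$ of finite order. A class $\eta\in H^2(X;\C)$ acts nilpotently, by cup product, on the even part and on the odd part of $H^*(X;\SL_\la)$. The sizes of its Jordan blocks are constant for $\eta$ in a Zariski dense open set.

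\begin{definition}
For such a generic $\eta$, set
\[
E(X,\la)=\sum_{\text{blocks}}\pm\,(q^{b-1}+q^{b-3}+\dots+q^{1-b}),
\]
where $b$ is the size of the block and the sign is its parity.
\end{definition}

By construction, $E(X,\la)$ depends only on the homotopy type of $X$ and on $\la$, and $E(X,0)$ depends only on the graded cohomology ring. By Lemma \ref{lem:low}(a) we can write $\la=(\la_1,\dots,\la_r)\in(\Q/\Z)^r$ modulo the diagonal. Let $P(\la)$ be the partition of $\{1,\dots,r\}$ into the sets on which $\la$ is constant. For a set $I$ of indices, write $C_I=\bigcup_{i\in I}C_i$.

\begin{prop}\label{prop:E}
We have $E(X,\la)=\prod_{I\in P(\la)}R_{C_I}$.
\end{prop}

\begin{proof}
By Poincar\'e duality, and since $P(-\la)=P(\la)$, we may compute with $H^*_c(X;\SL_\la)$. This is an eigenspace in the compactly supported cohomology of a finite cover of $X$. Deligne's splitting of the mixed Hodge structure \cite[Chapter 3]{PS} gives it a grading by weight, compatible with cup products and with the long exact sequences of open-closed decompositions. By Lemma \ref{lem:low}(b), every $\eta\in H^2(X;\C)$ raises the weight by exactly $4$.

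Say that $\eta$ is \emph{Lefschetz} on a locally closed subset if, for all $j\geq0$, $\eta^j$ maps the part of weight $2\delta-2j$ of its twisted compactly supported cohomology isomorphically onto the part of weight $2\delta+2j$. Consider a stratum $X_J$. If $\SL_\la$ is non-trivial on it, its twisted cohomology vanishes. Otherwise it is an exterior algebra on $2k(J)$ generators, with the $i$th exterior power in weight $2p(J)+2i$. As $p(J)+k(J)=\delta$, Lemma \ref{lem:nondeg} shows that $[\Omega]$ is Lefschetz on $X_J$. By the five lemma, $[\Omega]$ is Lefschetz on $X$. This is an open condition, so a generic $\eta$ is Lefschetz as well.

The Jordan blocks of a Lefschetz class can be chosen homogeneous, and they are then symmetric about the weight $2\delta$. Hence $E(X,\la)$ is the Euler characteristic of $H_c^*(X;\SL_\la)$, with the weight $2\delta+2j$ counted by $q^j$. This quantity is additive over strata, and so
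\[
E(X,\la)=\sum_{J:\ \SL_\la|_{X_J}\text{ trivial}}(q-2+q^{-1})^{k(J)}.
\]

Color each strand of $C_i$ by $\la_i$. By Lemma \ref{lem:strata} and \eqref{eq:product}, $\SL_\la$ is trivial on $X_J$ exactly when each $\gamma_j$ joins two indices of the same color. By induction on $j$, this says that every switch is a crossing of two strands of the same color. The conditions defining a ruling then involve only the relative order of strands within each color. So these rulings are exactly the unions of one ruling for each sub-braid $C_I$, $I\in P(\la)$. Since $k(J)$ is additive under such unions, the formula follows.
\end{proof}

\begin{cor}\label{cor:data}
Let $C$ and $C'$ have homotopy equivalent augmentation varieties. Then they have the same number $r$ of branches, and these can be numbered so that $C_i\cdot C_j=C'_i\cdot C'_j$ for all $i\ne j$ and
\[
\prod_{I\in P}Z_{C_I}=\prod_{I\in P}Z_{C'_I}\qquad\text{for every partition $P$ of }\{1,\dots,r\}.
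\]
\end{cor}

\begin{proof}
The rank of $H^1$ is $r-1$. By Proposition \ref{prop:E} and the formula for the delta invariant of a union,
\[
\deg E(X,\la)=\delta(C)-\sum_{i<j,\ \la_i\ne\la_j}C_i\cdot C_j .
\]
All intersection multiplicities are positive. So this degree exceeds its minimum exactly on the union of the subgroups $\{\la_i=\la_j\}$. The isomorphism on $H^1$ given by a homotopy equivalence must therefore preserve the set of roots $\la_i-\la_j$. An automorphism of the root system $A_{r-1}$ is a permutation up to sign. After renumbering, it preserves $P(\la)$. The degree formula now identifies the intersection multiplicities, and Proposition \ref{prop:E} identifies the products.
\end{proof}

\section{Ruling Polynomials of Algebraic Links}\label{sec:series}

\subsection{A State Sum}

Consider the Hecke algebra with quadratic relation $(\sigma_a-1)(\sigma_a+q)=0$. For $0<q\le1$ it is semisimple. Its simple modules $V_\mu$ are indexed by partitions $\mu$ of $m$, have characters $\chi_\mu$, and deform the representations of the symmetric group. We call $\mu=(m)$ \emph{trivial}. We use two standard facts \cite[Chapters 9 and 10]{GP}, see also \cite{Jon}.
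\begin{itemize}
\item[(H1)] The full twist acts on $V_\mu$ by $q^{\kappa(\mu)}$, where $\kappa(\mu)=\binom m2-\sum_{(i,j)\in\mu}(j-i)$.
\item[(H2)] Let $G_w$ be the standard basis built from the generators $G_a=\sigma_a-(1-q)$, which satisfy $(G_a-q)(G_a+1)=0$. The coefficient of $G_1=1$ is the trace $(1-q)^m\sum_\mu s_\mu(1,q,q^2,\dots)\chi_\mu$.
\end{itemize}
Here $s_\mu$ is the Schur function, and $s_\mu(1,q,\dots)=q^{o(\mu)}(1+O(q))$ with $o(\mu)=\sum_i(i-1)\mu_i$. The function $\kappa$ vanishes on the trivial partition and increases strictly as one goes down in the dominance order. Note that $\kappa(N-b,b)=b(N-b+1)$.

The product $G_w\sigma_a$ equals $G_{ws_a}+(1-q)G_w$ if $w(a)<w(a+1)$, and $qG_{ws_a}$ otherwise. So the coefficient of $1$ in $\beta$ is $\sum_Jq^{p(J)}(1-q)^{|J|}$, and (H2) gives
\begin{equation}\label{eq:trace}
Z_C=\sum_\mu\chi_\mu(\beta)\,s_\mu(1,q,q^2,\dots).
\end{equation}

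Let $\Sigma$ be the set of the $m$ Puiseux roots of $f$, which we call \emph{sheets}; $\pi$ acts on it. The \emph{contact} of two sheets is $\ord_x(y-y')\geq1$. For $t>0$, having contact at least $t$ is an equivalence relation, whose classes we call \emph{$t$-classes}. A \emph{coloring} $\bmu$ assigns a partition $\mu(\tau)$ of $|\tau|$ to each set $\tau$ which is a $t$-class for some $t$. Its exponent is
\[
e(\bmu)=\int_0^\infty\sum_{\tau\text{ a $t$-class}}\kappa(\mu(\tau))\,dt .
\]
Take the representation $\mu(\Sigma)$ of the symmetric group of $\Sigma$. Let $V_\bmu$ be the subspace which is $\mu(\tau)$-isotypic for the symmetric group of $\tau$, for every class $\tau$. If $\bmu$ is $\pi$-invariant, let $\epsilon(\bmu)$ be the trace of $\pi$ on $V_\bmu$.

\begin{prop}\label{prop:state}
We have $Z_C=\sum_\bmu\epsilon(\bmu)\,q^{e(\bmu)}\,s_{\mu(\Sigma)}(1,q,q^2,\dots)$, summed over the $\pi$-invariant colorings.
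\end{prop}

\begin{proof}
For small $|x|$, the roots in each class lie in a disk. These disks are nested or disjoint, and the monodromy permutes them. The braids supported in one disk generate a Hecke subalgebra. The central idempotents of these subalgebras commute, and they cut each module $V_\mu$ into deformations of the spaces $V_\bmu$. The braid $\beta$ permutes these summands as $\pi$ permutes colorings, so only invariant colorings contribute to $\chi_\mu(\beta)$.

Let $n$ be a common denominator of the Puiseux exponents. Then $\beta^n$ is a product of full twists on the disks. The power of the twist on $\tau$ is $n$ times the length of the interval of those $t$ for which $\tau$ is a $t$-class. By (H1), $\beta^n$ acts on the summand $\bmu$ by $q^{ne(\bmu)}$. So the eigenvalues of $q^{-e(\bmu)}\beta$ on an invariant summand are roots of unity. They vary continuously with $q$, hence their sum equals its value $\epsilon(\bmu)$ at $q=1$. Now apply \eqref{eq:trace}.
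\end{proof}

\subsection{The First Difference Between Two Curves}

If a class is colored trivially and $V_\bmu\neq0$, then all its subclasses are colored trivially. Proposition \ref{prop:state} therefore has the following consequence.

\begin{cor}\label{cor:cut}
Let the sheets of $C$ and $C'$ be identified compatibly with $\pi$. Let $\SD$ be a $\pi$-invariant family of disjoint sets which are classes for both curves. Suppose that any two sheets not lying in a common member of $\SD$ have the same contact for $C$ and for $C'$. Then the colorings which are trivial on $\SD$ contribute equally to $Z_C$ and $Z_{C'}$.\hfill$\Box$
\end{cor}

It remains to estimate the other colorings. Let $\tau$ be an $\alpha$-class with $|\tau|\geq2$, and let $n$ be the number of its conjugates under $\pi$. For $t\le\alpha$, let $N(t)$ be the size of the $t$-class containing $\tau$, and let $b(t)$ be the number of conjugates of $\tau$ in that class. Define the \emph{height}
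\[
\hgt_C(\tau,\alpha)=n+n\int_0^\alpha\big(N(t)-b(t)+1\big)\,dt .
\]

\begin{lemma}\label{lem:height}
The contribution of a coloring which is non-trivial on $\tau$ has order at least $\hgt_C(\tau,\alpha)$ in $q$. If $C$ is irreducible and $\alpha$ is a characteristic exponent, then exactly one such coloring contributes in that order, with coefficient $\pm1$.
\end{lemma}

\begin{proof}
Let $\bmu$ be invariant and non-trivial on $\tau$, with $V_\bmu\ne0$. By the Littlewood--Richardson rule, the first row of the color of a class is at most the sum of the first rows of the colors of the $\alpha$-classes in it.

For $t\le\alpha$, there are $n/b(t)$ $t$-classes which contain conjugates of $\tau$. The color of each has first row at most $N-b$. As $2b\le N$, it is dominated by $(N-b,b)$, so it has $\kappa\geq b(N-b+1)$. Likewise $o(\mu(\Sigma))\geq n$. Adding up gives the bound.

Suppose now that $C$ is irreducible and that $\alpha$ is characteristic. Then $\tau$ splits into $p\geq2$ subclasses just above $\alpha$, and $\pi^n$ permutes them cyclically. Equality forces the color $(N(t)-b(t),b(t))$ on all $t$-classes with $t\le\alpha$, and the trivial color on all smaller classes.

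For this coloring each color is the row-wise sum of the colors below it, down to the level $\alpha$, so the Littlewood--Richardson multiplicities equal one. Hence $V_\bmu\cong W^{\otimes n}$, where $W$ is the reduced permutation representation on the $p$ subclasses of $\tau$. Up to sign, $\pi$ acts by permuting the factors cyclically. Thus $\epsilon(\bmu)=\pm\tr(\pi^n|_W)=\mp1$.
\end{proof}

Write $(q)_m=(1-q)\cdots(1-q^m)$. The trivial coloring contributes $1/(q)_m$. Applying Lemma \ref{lem:height} to $\tau=\Sigma$, with $\alpha$ the least contact, gives
\begin{equation}\label{eq:mult}
Z_C=\frac1{(q)_m}+O(q^{m+1}),\qquad\text{and}\qquad Z_C=\frac1{(q)_m}+O(q^{m+2})\ \text{ if $C$ is irreducible},
\end{equation}
since in the latter case $\alpha>1$. For two branches $C,C'$, set $\nu(C,C')=\ord_q(Z_C-Z_{C'})$.

\begin{prop}\label{prop:branch}
If the branches $C$ and $C'$ have different topological types, then $Z_C\ne Z_{C'}$. More precisely:
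\begin{itemize}
\item[(a)] If their multiplicities satisfy $m\ne m'$, then $\nu(C,C')=\min(m,m')+1$.
\item[(b)] If $m=m'$, let $\alpha$ be the least number which is a characteristic exponent of exactly one of them, and let $\tau$ be an $\alpha$-class. Then $\nu(C,C')=\hgt_C(\tau,\alpha)=\hgt_{C'}(\tau,\alpha)$.
\end{itemize}
\end{prop}

\begin{proof}
Part (a) follows from \eqref{eq:mult}. For (b), say that $\alpha$ is characteristic for $C$. Index the sheets of both curves by $\Z/m$, with $\pi$ acting by $+1$. The two curves have the same $t$-classes for $t\le\alpha$, so Corollary \ref{cor:cut} applies to the family of $\alpha$-classes.

By Lemma \ref{lem:height}, the remaining colorings for $C$ sum to $\pm q^{\hgt_C(\tau,\alpha)}$ plus higher terms. For $C'$, the set $\tau$ is still an $\alpha'$-class for some $\alpha'>\alpha$. So its remaining colorings have order at least $\hgt_{C'}(\tau,\alpha')>\hgt_C(\tau,\alpha)$.
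\end{proof}

The next statement is the key to reducible curves: adding a second branch delays the first difference.

\begin{prop}\label{prop:pair}
Let $C=C_1\cup C_2$ and $C'=C'_1\cup C'_2$ be curves with two branches, such that $C_1\cdot C_2=C_1'\cdot C_2'$. Set $\nu_i=\nu(C_i,C'_i)$ and suppose that $\min(\nu_1,\nu_2)$ is finite. Then
\[
\ord_q(Z_C-Z_{C'})>\min(\nu_1,\nu_2).
\]
\end{prop}

\begin{proof}
Suppose first that $C_i$ and $C'_i$ have different multiplicities for some $i$. By Proposition \ref{prop:branch}(a), both $C$ and $C'$ have multiplicity at least $\nu_i$. By \eqref{eq:mult}, $Z_C$ and $Z_{C'}$ agree modulo $q^{\nu_i+1}$.

So assume that $C_i$ and $C_i'$ have the same multiplicity $m_i$. Let $\alpha_i$ be the exponent of Proposition \ref{prop:branch}(b), with $\alpha_i=\infty$ if the two types agree. Assume $\alpha_1\le\alpha_2$, so that $\alpha_1$ is finite.

Let $c$ be the largest contact between a sheet of $C_1$ and a sheet of $C_2$. Index the sheets as $y_j^{(i)}=\pi^jy_0^{(i)}$, where $y_0^{(1)}$ and $y_0^{(2)}$ have contact $c$. The ultrametric inequality gives
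\begin{equation}\label{eq:contact}
\ord_x(y_j^{(1)}-y_k^{(2)})=\min\big(c,\ \ord_x(y_j^{(1)}-y_k^{(1)})\big).
\end{equation}
Define $c'$ and index the sheets of $C'$ in the same way. Summing \eqref{eq:contact} over all pairs expresses $C_1\cdot C_2$ as a strictly increasing function of $c$. The corresponding function for $C'$ agrees with it on $[0,\alpha_1]$. Hence either $c=c'<\alpha_1$, or both $c$ and $c'$ are at least $\alpha_1$.

In the first case, let $\SD$ consist of the $\alpha_1$-classes of $C_1$ and, if $\alpha_2$ is finite, the $\alpha_2$-classes of $C_2$. In the second case, let $\SD$ consist of the $\alpha_1$-classes of $C$. By \eqref{eq:contact}, Corollary \ref{cor:cut} applies in both cases.

Each member $\tau$ of $\SD$ is an $\alpha_i$-class of $C$ containing an $\alpha_i$-class $\tau_i$ of $C_i$, for some $i$. The quantities $n$ and $b(t)$ are the same for $\tau$ in $C$ as for $\tau_i$ in $C_i$. The quantity $N(t)$ is at least as large for $\tau$, and strictly larger when $t\le1$. Therefore
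\[
\hgt_C(\tau,\alpha_i)>\hgt_{C_i}(\tau_i,\alpha_i)=\nu_i ,
\]
and the same holds for $C'$. Lemma \ref{lem:height} concludes the proof.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

Let $C$ and $C'$ be the curves defined by $f$ and $g$.

\subsection{Proof of Theorem \ref{thm:homotopy}}

If both curves are irreducible, an isomorphism of graded cohomology rings gives $R_C=R_{C'}$ by Proposition \ref{prop:E} with $\la=0$. Then Proposition \ref{prop:branch} shows that their topological types agree.

In general, Corollary \ref{cor:data} gives the required bijection of branches. It remains to treat $r\geq3$. Write $Z_i$ and $Z_{ij}$ for the series of $C_i$ and $C_i\cup C_j$, and use primes for $C'$. Apply Corollary \ref{cor:data} to the partition into singletons, and to the partition whose only larger block is $\{i,j\}$. Dividing, we get
\begin{equation}\label{eq:ratio}
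\frac{Z_{ij}}{Z_iZ_j}=\frac{Z'_{ij}}{Z'_iZ'_j}\qquad\text{for all }i\ne j .
\end{equation}

Suppose that $\nu=\min_i\nu(C_i,C'_i)$ is finite, and let $c_i$ be the coefficient of $q^\nu$ in $Z_i-Z'_i$. For every pair we have $Z_{ij}\equiv Z'_{ij}$ modulo $q^{\nu+1}$. This is Proposition \ref{prop:pair}, unless both branches have the same types as their counterparts, in which case $Z_{ij}=Z'_{ij}$.

All the series have constant term $1$, so \eqref{eq:ratio} gives $c_i+c_j=0$ for all $i\ne j$. As $r\geq3$, every $c_i$ vanishes, contradicting the choice of $\nu$. Hence $Z_i=Z'_i$ for all $i$, and $C_i$ and $C_i'$ have the same type by Proposition \ref{prop:branch}. Since the intersection multiplicities also agree, so do the topological types of $C$ and $C'$.\hfill$\Box$

\subsection{Curves with Two Branches}

Let $r=2$, and let $X_1,X_2$ be the augmentation varieties of the two branches. By Lemma \ref{lem:low}(a), the units of $X$ are generated by the constants and $\theta_1$. So the critical locus of $\theta_1$, with its reduced structure, depends only on the affine variety $X$.

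\begin{lemma}\label{lem:crit}
The critical locus of $\theta_1:X\to\C^*$ is the fixed locus of $\T^\pi$, and it is isomorphic to $X_1\times X_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:product} and the $\T$-invariance of $\theta_1$, we may compute on $Y$. Let $\xi$ be the diagonal matrix with entries $1$ on the strands of $C_1$ and $0$ on those of $C_2$. Write $g_\ell=vhu$ and set $\Xi_j=g_j^{-1}v\xi v^{-1}g_j$. Then $\Xi_0$ is lower triangular and $\Xi_\ell=u^{-1}\xi u$ is upper triangular.

We have $\dlog\theta_1=\tr(\Xi_0\,dg_\ell\,g_\ell^{-1})$. Hence $\partial\log\theta_1/\partial z_j$ is the $(a_j+1,a_j)$ entry of $\Xi_{j-1}$. If $\Xi_j$ is upper triangular, this is the only entry of $\Xi_{j-1}$ below the diagonal that can be non-zero. So a point is critical exactly when every $\Xi_j$ is upper triangular. This forces $\Xi_0=\xi$, and then every $g_j^{-1}\xi g_j$ is upper triangular. Conversely, if the latter holds, then $v^{-1}\xi v$ is both upper and lower triangular, so $\Xi_0=\xi$ and the point is critical.

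Now observe that
\[
\begin{pmatrix}z&-1\\1&0\end{pmatrix}^{-1}\begin{pmatrix}\xi_1&0\\0&\xi_2\end{pmatrix}\begin{pmatrix}z&-1\\1&0\end{pmatrix}=\begin{pmatrix}\xi_2&0\\(\xi_2-\xi_1)z&\xi_1\end{pmatrix}.
\]
By induction on $j$, the critical locus is defined by $z_j=0$ at all crossings between $C_1$ and $C_2$. This is also the fixed locus of $\T^\pi$.

On this locus, $g_\ell$ is block diagonal for the splitting of the strands into two branches. Up to signs, which can be absorbed in the $z_j$ and by the $\T$-action, its blocks are the matrices of the two sub-braids. Its leading principal minors are products of those of the blocks. This identifies the critical locus in $X$ with $X_1\times X_2$.
\end{proof}

\begin{lemma}\label{lem:factors}
The graded ring $A=H^*(X_1\times X_2;\C)$ determines the unordered pair $\{R_{C_1},R_{C_2}\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:low}, the degree two part of $A$ has a basis consisting of one class $\omega_i$ for each singular branch. If there is at most one such branch, then $X_1\times X_2$ is one of its factors, and we apply Proposition \ref{prop:E}.

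Otherwise set $\delta_i=\delta(C_i)$. We have $\omega_i^{\delta_i}\ne0$, and $X_i$ has no cohomology above degree $2\delta_i$ because it is affine. Thus the classes $\eta$ of degree two with the least power $\eta^{n}\ne0$ failing for $n=\delta_1+\delta_2$ are exactly those on the lines $\C\omega_1$ and $\C\omega_2$; here $\delta_1+\delta_2$ is the largest exponent for which some $\eta^n$ is non-zero. So $A$ determines these two lines, and with them the $\delta_i$.

The ideal $\omega_2^{\delta_2}A$ equals $H^*(X_1)\otimes\omega_2^{\delta_2}$. By Proposition \ref{prop:E}, the Jordan blocks of $\omega_1$ on it give $R_{C_1}$. Symmetrically we obtain $R_{C_2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The implication (i)$\Rightarrow$(ii) holds because the same braid $\beta$ can be used for both singularities.

For (ii)$\Rightarrow$(iii), recall that $X$ has trivial Picard group and that its units are $\T^\pi$-invariant. So the Picard group of $[X/\T^\pi]$ is the character group of $\T^\pi$, and $X\to[X/\T^\pi]$ is the universal torsor. Hence the stack determines $X$.

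Assume (iii). By Theorem \ref{thm:homotopy}, it only remains to consider curves with two branches, and for these we know that $C_1\cdot C_2=C'_1\cdot C'_2$. By Lemma \ref{lem:crit}, the isomorphism restricts to an isomorphism $X_1\times X_2\cong X'_1\times X'_2$. By Lemma \ref{lem:factors} and Proposition \ref{prop:branch}, the branches of $C$ and $C'$ have the same types up to order. This proves (i).\hfill$\Box$

\begin{remark}
The last step uses only the cohomology ring of the fixed locus of $\T^\pi$. Thus the $\T^\pi$-equivariant homotopy type of $X(f)$ determines the topological type of $f$ for any number of branches.\hfill$\Box$
\end{remark}

\section{A few Computations and Questions}\label{sec:comp}

For the branch $y^m=x^n$, with $m<n$ coprime, one has the well-known formula $Z=(1-q^{n+1})\cdots(1-q^{n+m-1})/(q)_m$ \cite{Jon,OS}.

\begin{example}
(i) The varieties of the $A_6$ and $E_6$ singularities both have dimension six. Their ruling polynomials are $q^3+q+q^{-1}+q^{-3}$ and $q^3+q+1+q^{-1}+q^{-3}$, respectively. So a generator of $H^2$ has a Jordan block of size four in both cases, and the signed number of blocks of size one tells the two rings apart.

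(ii) The branches $y=x^{3/2}+x^{7/4}$ and $y=x^{3/2}+x^{9/4}$ first differ at $\alpha=7/4$. Here $n=2$. We have $(N,b)=(4,2)$ for $t\le3/2$, and $(N,b)=(2,1)$ for $3/2<t\le7/4$. By Proposition \ref{prop:branch}, their series first differ in order $2+2(3\cdot\frac32+2\cdot\frac14)=12$.

(iii) The formula above gives
\[
Z_{y^3-x^7}\,Z_{y^2-x^9}=Z_{y^3-x^8}\,Z_{y^2-x^7}.
\]
So the product $Z_{C_1}Z_{C_2}$ does not determine the two branches. This is why the proof needs either a third branch or the ring structure in Lemma \ref{lem:factors}.\hfill$\Box$
\end{example}

\begin{remark}
By \eqref{eq:trace}, $Z_C$ is an extreme coefficient of the HOMFLY polynomial of the link. By the conjecture of Oblomkov--Shende \cite{OS}, proved by Maulik \cite{Mau}, it is also the generating series of the Euler characteristics of the punctual Hilbert schemes of $C$. Proposition \ref{prop:branch} thus shows that these Euler characteristics determine the topological type of a branch.\hfill$\Box$
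\end{remark}

\subsection{Some Questions}

\noindent\emph{Problem 1.} Decide whether Theorem \ref{thm:homotopy} holds for curves with two branches. By Corollary \ref{cor:data}, it would suffice to show that $C_1\cdot C_2$, $Z_{C_1}Z_{C_2}$ and $Z_C$ together determine $C$.

\smallskip
\noindent\emph{Problem 2.} Decide whether the single series $Z_C$, or the full HOMFLY polynomial, determines the topological type of a reducible singularity.

\smallskip
\noindent\emph{Problem 3.} Theorem \ref{thm:main} shows that isomorphic varieties $X(f)$ come from the same Legendrian link. Decide whether every such isomorphism carries cluster charts to cluster charts.

\begin{thebibliography}{99}

\bibitem{BK} E.~Brieskorn and H.~Kn\"orrer, \emph{Plane Algebraic Curves}, Birkh\"auser, 1986.

\bibitem{Cas22} R.~Casals, \emph{Lagrangian skeleta and plane curve singularities}, arXiv:2009.06737.

\bibitem{Cas26} R.~Casals, \emph{Monodromy of plane curve singularities and quiver mutation}, arXiv:2608.12484.

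\bibitem{CGGLSS} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025), 369--479.

\bibitem{CGGS} R.~Casals, E.~Gorsky, M.~Gorsky and J.~Simental, \emph{Algebraic weaves and braid varieties}, Amer. J. Math. 146 (2024).

\bibitem{Deo} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).

\bibitem{DM} P.~Du Bois and F.~Michel, \emph{The integral Seifert form does not determine the topology of plane curve germs}, J. Algebraic Geom. 3 (1994).

\bibitem{FPST} S.~Fomin, P.~Pylyavskyy, E.~Shustin and D.~Thurston, \emph{Morsifications and mutations}, J. London Math. Soc. 105 (2022).

\bibitem{GSW} H.~Gao, L.~Shen and D.~Weng, \emph{Augmentations, fillings, and clusters}, Geom. Funct. Anal. 34 (2024).

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}, Oxford University Press, 2000.

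\bibitem{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).

\bibitem{HR} M.~B.~Henry and D.~Rutherford, \emph{Ruling polynomials and augmentations over finite fields}, J. Topol. 8 (2015).

\bibitem{Jon} V.~F.~R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987).

\bibitem{Kal} T.~K\'alm\'an, \emph{Braid-positive Legendrian links}, Int. Math. Res. Not. (2006).

\bibitem{LS} T.~Lam and D.~Speyer, \emph{Cohomology of cluster varieties, I: Locally acyclic case}, Algebra Number Theory 16 (2022).

\bibitem{Mau} D.~Maulik, \emph{Stable pairs and the HOMFLY polynomial}, Invent. Math. 204 (2016).

\bibitem{MY} D.~Maulik and Z.~Yun, \emph{Macdonald formula for curves with planar singularities}, J. Reine Angew. Math. 694 (2014).

\bibitem{Mel} A.~Mellit, \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

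\bibitem{NRSSZ} L.~Ng, D.~Rutherford, V.~Shende, S.~Sivek and E.~Zaslow, \emph{Augmentations are sheaves}, Geom. Topol. 24 (2020).

\bibitem{OS} A.~Oblomkov and V.~Shende, \emph{The Hilbert scheme of a plane curve singularity and the HOMFLY polynomial of its link}, Duke Math. J. 161 (2012).

\bibitem{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge Structures}, Springer, 2008.

\bibitem{RJ} M.~Rosso and V.~F.~R.~Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993).

\bibitem{SW} L.~Shen and D.~Weng, \emph{Cluster structures on double Bott--Samelson cells}, arXiv:1904.07992.

\end{thebibliography}

\end{document}
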